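\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dS}{dV_{\mathbb{S}^2}}
\newcommand{\bL}{\underline{L}}
\newcommand{\rT}{r_{\mathcal{T}}}
\newcommand{\rhoT}{\rho_{\mathcal{T}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lp}[2]{\Vert\, #1 \,\Vert_{#2}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} (\emph{#2})}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A first order proof of local energy decay for Maxwell]
{Local energy decay for Maxwell fields on spherically symmetric
black holes: A first order proof}
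\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\mathcal{M},g)$ be a stationary, spherically symmetric black-hole
space-time. Sterbenz and Tataru \cite{ST} showed that a two-form on such a
background, once its charges are removed, obeys a scale invariant local energy
decay estimate in terms of its initial energy and its two divergences, with only
a logarithmic loss at the photon sphere. In this paper we give a short and
self-contained proof of their theorem. The backgrounds are the following:

\begin{deff}[Admissible black holes]\label{bh_defn}
Let $\mathcal{M}=\R_t\times[r_0,\infty)_r\times\Sp$, with $r_0>0$, carry the metric
\[
	g \ = \ h + r^2 g_{\Sp} \ ,
\]
where $h$ is a smooth Lorentzian metric in the variables $(t,r)$ whose
coefficients do not depend on $t$. Put $D=-h_{tt}$ and $V=r^{-2}D$. We call
$(\mathcal{M},g)$ admissible if:
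\begin{enumerate}[i)]
	\item (Time function and asymptotics) One has $g^{tt}<0$ everywhere. As
	$r\to\infty$ the coefficients of $h$ satisfy $h=\mathrm{diag}(-1,1)+O(r^{-1})$
	and $\partial_r^kh=O(r^{-1-k})$ for $k\geqslant1$.
	\item (Non-degenerate horizon) The function $g^{rr}$ has exactly one zero $r_M$,
	with $r_M>r_0$ and $\partial_rg^{rr}(r_M)>0$. The space-like hypersurface $r=r_0$
	is a future boundary, that is $g^{tr}(r_0)>0$.
	\item (Hyperbolic trapping) In $r>r_M$ the function $V$ has exactly one critical
	point $\rT$, and $\partial_r^2V(\rT)<0$.
\end{enumerate}
\end{deff}

\begin{remark}
These are the hypotheses of \cite[Definition 1]{ST}. Condition iii) is the
analytic form of the trapping assumption, see \cite[Remark 2d)]{ST}. The sign of
$g^{tr}$ spells out the forward orientation used there, which distinguishes a
black hole from a white hole. In \cite{ST} one also asks that
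$\partial_rg^{rr}\neq0$ away from $r_M$, which we will not need.
\end{remark}

Orient $\mathcal{M}$ by $dV_g=r^2dV_h\wedge\dS$, where
$dV_h=|\det h|^{\frac12}dt\wedge dr$. The Maxwell system with magnetic source $I$
and electric source $J$ is:
\begin{equation}
	dF \ = \ -\star I \ , \qquad\qquad d\star F \ = \ \star J \ . \label{maxwell}
\end{equation}
It has stationary solutions of finite energy, the Coulomb fields, which must be
removed from any decay statement. For this one uses the charges carried by the
spheres $S_{t,r}$ of constant $(t,r)$:
\begin{equation}
	Q \ = \ \int_{S_{t,r}}F \ , \qquad Q^\star \ = \ -\int_{S_{t,r}}\star F \ , \qquad
	\overline{F} \ = \ \frac{1}{4\pi}\big(Q^\star r^{-2}dV_h+Q\,\dS\big) \ . \label{Fbar}
\end{equation}
Thus $\overline{F}$ is the spherically symmetric part of $F$.

\subsection{Statement of the main theorem}

We measure tensors pointwise with the Riemannian metric $dt^2+dr^2+r^2g_{\Sp}$.
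For $T>0$ let $\mathcal{R}_j$ be the part of $\mathcal{M}$ where
$0\leqslant t\leqslant T$ and $2^j\leqslant r<2^{j+1}$, and set:
\begin{equation}
	\lp{F}{LE} \ = \ \sup_j\lp{r^{-\frac12}F}{L^2(\mathcal{R}_j)} \ , \qquad
	\lp{J}{LE^*} \ = \ \sum_j\lp{r^{\frac12}J}{L^2(\mathcal{R}_j)} \ , \label{norms}
\end{equation}
with respect to $dV_g$. The result to be proved is \cite[Theorem 3]{ST}:

\begin{theorem}[Sterbenz--Tataru]\label{main_thm}
Let $(\mathcal{M},g)$ be admissible and let $F$ be a smooth solution of
\eqref{maxwell} for $0\leqslant t\leqslant T$. Then, with a constant independent of $T$:
\begin{equation}
	\lp{w_{ln}^{-1}(F-\overline{F})}{LE} \ \lesssim \
	\lp{F(0)}{L^2(dV_{g|_{t=0}})}+\lp{w_{ln}(I,J)}{LE^*} \ , \qquad
	w_{ln} \ = \ \frac{1+\big|\ln|r-\rT|\big|}{1+|\ln r|} \ . \label{main_est}
\end{equation}
\end{theorem}

\subsection{Background and further remarks}

Decay for Maxwell fields on Schwarzschild space was obtained by Blue \cite{Blue},
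and by other methods in \cite{ABB} and \cite{Pas}. For Kerr see \cite{AB},
\cite{Ma} and \cite{BT}, and for higher dimensions \cite{Mar}. What sets
\eqref{main_est} apart is that it combines a general background, general sources
with no derivatives on them, dyadic norms at infinity, and a logarithmic weight.
Local energy estimates with sources are the input for the pointwise theory of
\cite{MTT}. As far as we know, the only earlier proof of Theorem \ref{main_thm} is
the original one.

That proof passes to a second order equation for the spin-zero components of $F$.
It glues two estimates at the horizon to an exterior Morawetz estimate, with the
help of several Hardy inequalities. The logarithmic weight is imported from
Proposition 3.3 of Marzuola--Metcalfe--Tataru--Tohaneanu \cite{MMTT}, which rests
on a WKB analysis with turning points. Finally, the second order equation contains
derivatives of $(I,J)$, and these are removed by a Coulomb type gauge
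transformation that is estimated by $A_p$ weighted singular integral theory.

None of these steps is used here. They are replaced by three observations:
\begin{enumerate}[a)]
	\item The usual Morawetz current can be written for the first order system
	itself, so the sources are never differentiated. One explicit choice of weights
	makes its bulk term pointwise non-negative from the horizon to infinity, for all
	angular modes. The red shift is built into this choice.
	\item At a fixed time frequency, the virial identity on the interval of radius $R$
	about the trapped set is a differential inequality in $R$. Gronwall's lemma then
	gives the logarithmic estimate, at all frequencies and regardless of turning points.
	\item To take a Fourier transform in time, one can continue the solution outside
	$[0,T]$ by the flow damped with the inverse square of the weight. The energy
	identity bounds the resulting source in exactly the norm that is needed.
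\end{enumerate}

Much of the framework is borrowed. Radial multipliers with a Lagrangian correction
go back to Morawetz \cite{Mor}; for black holes see \cite{BS}, \cite{DR} and
\cite{MMTT}. The red shift mechanism is due to Dafermos--Rodnianski \cite{DR}. The
closest precedent for a) is the current of Andersson--B\"ackdahl--Blue \cite{ABB},
which also avoids a second order equation. It treats free fields in the
Schwarzschild exterior, at the level of first derivatives of $F$ and with a
quadratic degeneracy at the photon sphere. From \cite{MMTT} we take the plan of
proving a degenerate estimate first and improving it by an ODE analysis near the
trapped set, as well as the device of correcting boundary terms with a large
multiple of $\partial_t$. Pointwise energies are a standard tool for resolvent
estimates on the line (see \cite{DS}), and the quantity estimated in b) is in the
spirit of the Morrey--Campanato norms of \cite{PV}. Item c) is a variant of Kato's
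smoothing argument \cite{Kato} and of the link between damping and observability
\cite{Har}. We do not know of an earlier use of the monotonicity argument in b).

\subsection{Organization of the paper}

In Section \ref{red_sect} we expand in spherical harmonics and reduce Theorem
\ref{main_thm} to two estimates for a system of three unknowns in $1+1$ dimensions.
The first, which holds away from the trapped set, is proved in Section
\ref{mult_sect}. The second, which holds near it, is deduced in Section
\ref{trap_sect} from an ODE bound. That bound is proved in Section \ref{ode_sect}.

\subsection{Some notation}

Constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on the metric. In
particular they are uniform in $T$ and in the frequencies $\lambda,\omega$ below.
Besides $r$ we use two radial variables:
\[
	d\rho \ = \ |\det h|^{\frac12}dr \ , \qquad\qquad
	dx \ = \ D^{-1}d\rho \quad\hbox{in } r>r_M \ , \qquad x(\rT) \ = \ 0 \ .
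\]
The values of $\rho$ at $r_0,r_M,\rT$ are $\rho_0,\rho_M,\rhoT$, and a prime always
means $\partial_\rho$. The Regge--Wheeler variable $x$ ranges over $\R$, and we put
$x=-\infty$ in $r\leqslant r_M$. Since $D=|\det h|g^{rr}$, Definition \ref{bh_defn}
shows that $D$ has the sign of $\rho-\rho_M$, that $D'(\rho_M)>0$, and that:
\begin{equation}
	V' \ \approx \ r^{-4}(\rT-r) \quad\hbox{in } r\geqslant r_M \ , \qquad\qquad
	-x^3DV' \ \to \ 2 \quad\hbox{as } r\to\infty \ . \label{V_facts}
\end{equation}
The first relation means that the ratio of the two sides lies between positive constants.

\section{The Mode Equations. Reduction of the Main Theorem to Two Estimates in
$1+1$ Dimensions}\label{red_sect}

In the coordinates $(t,\rho)$ one has $dV_h=dt\wedge d\rho$ and:
\[
	h \ = \ -D\,dt^2+2\beta\,dt\,d\rho+\alpha\,d\rho^2 \ , \qquad
	\beta^2+\alpha D \ = \ 1 \ , \qquad
	(h^{tt},h^{t\rho},h^{\rho\rho}) \ = \ (-\alpha,\beta,D) \ .
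\]
Here $\alpha>0$. Hence $|\beta|<1$ in $r>r_M$, while $\beta\geqslant1$ in
$r\leqslant r_M$ by condition ii). The functions $\nu=1+\beta$ and $\mu=\alpha/\nu$
are therefore smooth and positive. They tend to $1$ at infinity, so
$\mu\approx\nu\approx1$. Define:
\[
	L \ = \ \nu\partial_t+D\partial_\rho \ , \qquad\qquad
	\bL \ = \ \mu\partial_t-\partial_\rho \ .
\]
This frame is uniformly equivalent to $(\partial_t,\partial_r)$. From
$D\mu=1-\beta$ one checks that:
\begin{equation}
	h^{-1} \ = \ -\tfrac12(L\otimes\bL+\bL\otimes L) \ , \quad
	L+D\bL \ = \ 2\partial_t \ , \quad [L,\bL] \ = \ -D'\bL \ , \quad
	\dive L \ = \ D' \ , \quad \dive\bL \ = \ 0 \ . \label{frame}
\end{equation}

We will see that each mode of $F$ consists of three real functions $u,a,b$ of
$(t,\rho)$ which solve, for some $\lambda\geqslant1$:
\begin{equation}
\begin{aligned}
	Lu \ &= \ \lambda a+G_1 \ , &\qquad\qquad \bL a \ &= \ -\lambda r^{-2}u+G_3 \ ,\\
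	\bL u \ &= \ \lambda b+G_2 \ , &\qquad\qquad (L+D')b \ &= \ -\lambda r^{-2}u+G_4 \ .
\end{aligned}\label{system}
\end{equation}
For this system we write:
\[
	U \ = \ (a,\,b,\,r^{-1}u) \ , \qquad
	G \ = \ (r^{-1}G_1,\,r^{-1}G_2,\,G_3,\,G_4) \ , \qquad
	E(t) \ = \ \int_{\rho_0}^\infty|U(t,\rho)|^2d\rho \ .
\]
Unless stated otherwise, double integrals and norms of functions of $(t,\rho)$,
including \eqref{norms}, are taken over $[0,T]\times[\rho_0,\infty)$ with respect to
$dt\,d\rho$. We truncate the logarithmic weight at distance $\lambda^{-1}$ from the
trapped set:
\[
	w \ = \ 1-\ln\max(|x|,\lambda^{-1}) \quad\hbox{for } |x|\leqslant1 \ , \qquad\qquad
	w \ = \ 1 \quad\hbox{elsewhere} \ .
\]
Then $1\leqslant w\leqslant1+\ln\lambda$, $|\partial_xw|\leqslant\lambda$, and
$w\lesssim w_{ln}$.

\begin{theorem}[Local energy decay for one mode]\label{mode_thm}
Smooth solutions of \eqref{system} satisfy, uniformly in $T>0$ and $\lambda\geqslant1$:
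\begin{equation}
	\lp{w^{-1}U}{LE}^2 \ \lesssim \ E(0)+\lp{wG}{LE^*}^2 \ . \label{mode_est}
\end{equation}
\end{theorem}

\subsection{Proof of the main theorem}

\begin{proof}[Proof that Theorem \ref{mode_thm} implies Theorem \ref{main_thm}]
We derive \eqref{system} and then sum over the modes.

\step{1}{Separation of variables}
Let $Y$ run through a real orthonormal basis of spherical harmonics of degree
$\ell\geqslant1$. Put $\lambda=\sqrt{\ell(\ell+1)}$ and
$\eta_Y=-\lambda^{-1}\star_{\Sp}dY$, so that $d\eta_Y=\lambda Y\dS$. The forms
$\eta_Y$ and $\lambda^{-1}dY$ make up an orthonormal basis for the one-forms on
$\Sp$. Given a function $u$ and a one-form $A$ on the $(t,\rho)$ plane, set:
\[
	F_Y[u,A] \ = \ uY\dS+A\wedge\eta_Y \ , \qquad\hbox{so that}\qquad
	\star F_Y[u,A] \ = \ r^{-2}uY\,dV_h-\lambda^{-1}\star_hA\wedge dY \ .
\]
Expanding each component of $F$, we obtain:
\[
	F-\overline{F} \ = \ \sum_Y\big(F_Y[u_Y,A_Y]+\star F_Y[\tilde u_Y,\tilde A_Y]\big) \ .
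\]
We call each of the pairs $(u_Y,A_Y)$ and $(\tilde u_Y,\tilde A_Y)$ a mode.
Differentiation gives:
\[
	dF_Y[u,A] \ = \ (du-\lambda A)\wedge Y\dS+dA\wedge\eta_Y \ , \qquad
	d\star F_Y[u,A] \ = \ (\lambda r^{-2}u-\dive A)\,dV_h\wedge\lambda^{-1}dY \ .
\]
On each sphere these three-forms are orthogonal to one another, to those coming
from other $Y$, and to $d\overline{F}$ and $d\star\overline{F}$. Recall also that
$\star^2=-1$ on two-forms. By Parseval's identity and \eqref{maxwell} we
therefore have, at each $(t,\rho)$:
\begin{align}
	\sum_{\rm modes}\big(|A|^2+r^{-2}u^2\big) \ &\approx \
	\int_{\Sp}|F-\overline{F}|^2r^2\dS \ \leqslant \ \int_{\Sp}|F|^2r^2\dS \ , \label{pars1}\\
	\sum_{\rm modes}\big(r^{-2}|du-\lambda A|^2+|dA|^2+|\dive A-\lambda r^{-2}u|^2\big)
	\ &\lesssim \ \int_{\Sp}|(I,J)|^2r^2\dS \ . \label{pars2}
\end{align}

\step{2}{Null components}
For a given mode let $a=A(L)$ and $b=A(\bL)$. By \eqref{frame}:
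\[
	-2\dive A \ = \ (L+D')b+\bL a \ , \qquad\qquad dA(L,\bL) \ = \ (L+D')b-\bL a \ .
\]
Thus \eqref{system} holds with $|G|^2$ bounded by a multiple of the summand in
\eqref{pars2}, and $|U|^2$ is comparable to the summand in \eqref{pars1}.

\step{3}{Summation}
Since $w\lesssim w_{ln}$, estimate \eqref{mode_est} remains true with $w_{ln}$ in
place of $w$. We sum it over the modes. Lines \eqref{pars1} and \eqref{pars2},
together with Minkowski's inequality for the $\ell^1$ sum in $LE^*$, give:
\[
	\lp{w_{ln}^{-1}(F-\overline{F})}{LE}^2 \ \lesssim \ \sum_{\rm modes}\lp{w_{ln}^{-1}U}{LE}^2 \ , \qquad
	\sum_{\rm modes}\lp{w_{ln}G}{LE^*}^2 \ \lesssim \ \lp{w_{ln}(I,J)}{LE^*}^2 \ .
\]
The sum of the energies $E(0)$ is controlled by \eqref{pars1}, and
\eqref{main_est} follows.
\end{proof}

\subsection{The two component estimates}

In proving Theorem \ref{mode_thm} we may assume that the right side of
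\eqref{mode_est} is finite, so that $E(0)<\infty$ and $G\in L^2$. These assumptions
remain in force through Section \ref{trap_sect}. We abbreviate:
\[
	\cE \ = \ E(0)+\iint|U||G| \ .
\]

\begin{proposition}[Estimate away from the trapped set]\label{away_prop}
One has $U\in L^2$, and:
\begin{equation}
	\sup_{0\leqslant t\leqslant T}E(t)+\lp{\one_{|x|\geqslant\frac12}U}{LE}^2
	+\lp{\one_{|x|\leqslant1}(a-Db)}{L^2}^2 \ \lesssim \ \cE \ . \label{away_est}
\end{equation}
\end{proposition}

\begin{proposition}[Estimate near the trapped set]\label{near_prop}
One has:
\begin{equation}
	\lp{\one_{|x|\leqslant\frac12}w^{-1}U}{L^2}^2 \ \lesssim \
	\cE+\lp{\one_{|x|\leqslant1}wG}{L^2}^2 \ . \label{near_est}
\end{equation}
\end{proposition}

\begin{proof}[Proof that Propositions \ref{away_prop} and \ref{near_prop} imply Theorem \ref{mode_thm}]
Adding the two estimates and applying Cauchy--Schwarz on each dyadic region gives:
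\[
	\lp{w^{-1}U}{LE}^2 \ \lesssim \ E(0)+\lp{w^{-1}U}{LE}\lp{wG}{LE^*}+\lp{wG}{LE^*}^2 \ .
\]
The left side is finite because $U\in L^2$, so the middle term can be absorbed.
\end{proof}

\section{Local Energy Decay for a Single Mode Part I: The Multiplier
Estimate}\label{mult_sect}

\subsection{A current for the first order system}

Call a triple of functions $(f,y,q)$ of $\rho$ a \emph{multiplier} if $f$, $y$ and
$rq$ are bounded and Lipschitz. To a multiplier we attach the densities:
\begin{align}
	P_- \ &= \ fa^2+yr^{-2}u^2+\lambda^{-1}qua \ , \qquad\qquad
	P_+ \ = \ yb^2+fr^{-2}u^2+\lambda^{-1}qub \ , \notag\\
	B \ &= \ f'a^2-2qab+(D'y-Dy')b^2+\big[(r^{-2}y-Vf)'+2r^{-2}q\big]u^2
	+\lambda^{-1}q'u(a-Db) \ . \label{bulk}
\end{align}

\begin{lemma}[Divergence identity]
Solutions of \eqref{system} satisfy:
\begin{equation}
	\partial_t(\mu P_-+\nu P_+)+\partial_\rho(DP_+-P_-)+B \ = \
	O\big((|f|+|y|+r|q|)\,|U||G|\big) \ . \label{div_iden}
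\end{equation}
\end{lemma}

\begin{proof}
The first two terms add up to $\bL P_-+(L+D')P_+$. Directly from \eqref{system}:
\begin{align*}
	\bL(a^2)+r^{-2}L(u^2) \ &= \ O(|U||G|) \ ,\\
	(L+2D')(b^2)+r^{-2}\bL(u^2) \ &= \ O(|U||G|) \ ,\\
	\lambda^{-1}\big(\bL(ua)+(L+D')(ub)\big) \ &= \ 2ab-2r^{-2}u^2+O(r|U||G|) \ .
\end{align*}
Multiply these by $f$, $y$, $q$ respectively and add. Then move the weights inside
the derivatives, using that $L=D\partial_\rho$ and $\bL=-\partial_\rho$ on functions
of $\rho$.
\end{proof}

The multiplier $(1,D,0)$ has $B=0$. It expresses conservation of the
$\partial_t$ energy.

\subsection{A multiplier with non-negative bulk}

\begin{lemma}[Positivity]\label{pos_lemma}
There is a multiplier on $[\rho_M,\infty)$, independent of $\lambda$, such that
$y(\rho_M)>0$ and:
\begin{equation}
	B \ \gtrsim \ \one_{x\leqslant0}\,(r-\rT)^2|U|^2
	+\one_{x\geqslant0}\,r^{-5}(r-\rT)^2u^2+\one_{|x|\leqslant1}\,(a-Db)^2 \ . \label{pos_est}
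\end{equation}
\end{lemma}

\begin{proof}
We treat the two sides of $\rhoT$ separately. Both formulas give $(f,y,q)=(0,0,1)$
at $\rhoT$, so they fit together to form a multiplier.

\step{1}{From the horizon to the trapped set}
On $[\rho_M,\rhoT]$ put $\theta=\epsilon(\rho-\rhoT)^2$, with $\epsilon>0$ so small
that $\theta\leqslant\frac12$, and define:
\[
	z \ = \ \int_\rho^{\rhoT}(1-\theta)r^{-2}d\rho \ , \qquad\qquad
	k \ = \ r^4(zV'-z'V) \ = \ r^4zV'+(1-\theta)D \ .
\]
By \eqref{V_facts} we have $zV'\approx(\rho-\rhoT)^2$, uniformly in $\epsilon$. We may
therefore fix $\epsilon$ so that $k-D\approx(\rho-\rhoT)^2$. In particular $k>0$ on the
closed interval. Now take:
\[
	f \ = \ -\int_\rho^{\rhoT}k^{-1}d\rho \ , \qquad y \ = \ Df+2r^2z \ , \qquad q \ = \ 1 \ .
\]
Then $y(\rho_M)>0$ and $r^{-2}y-Vf=2z$. Using $D=r^2V$ one also finds
$D'y-Dy'=2k-D^2/k$. Hence:
\[
	B \ = \ \frac{(a-kb)^2}{k}+\frac{k^2-D^2}{k}\,b^2+2\theta r^{-2}u^2 \ .
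\]
This controls $(\rho-\rhoT)^2|U|^2$. It also controls the square of
$a-Db=(a-kb)+(k-D)b$.

\step{2}{From the trapped set to infinity}
By \eqref{V_facts} there is $R_0\geqslant1$ with $-DV'\geqslant x^{-3}$ for
$x\geqslant R_0$. On $x\geqslant0$ take:
\[
	q \ = \ \min(1,R_0^2x^{-2}) \ , \qquad f \ = \ \int_0^xq\,dx \ , \qquad y \ = \ -Df \ .
\]
Since $f'=q/D$, formula \eqref{bulk} becomes:
\[
	B \ = \ \frac{q}{D}(a-Db)^2-2fV'u^2+\lambda^{-1}q'u(a-Db) \ .
\]
The last term vanishes for $x<R_0$. For $x>R_0$ we have $q'=-2q/(xD)$ and
$f\geqslant R_0$, so that:
\[
	|q'u(a-Db)|-\frac{q}{D}(a-Db)^2 \ \leqslant \ \frac{q}{Dx^2}\,u^2
	\ \leqslant \ \frac{R_0}{Dx^3}\,u^2 \ \leqslant \ -fV'u^2 \ .
\]
Thus $B\geqslant-fV'u^2+\one_{x\leqslant1}D^{-1}(a-Db)^2$. Finally
$-fV'\approx r^{-5}(r-\rT)^2$ by \eqref{V_facts}.
\end{proof}

\subsection{Proof of Proposition \ref{away_prop}}

\begin{proof}
Each step applies \eqref{div_iden} with a different multiplier.

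\step{1}{Finite energy}
For $(f,y,q)=(1,1,0)$ one has $P_\pm\geqslant0$, $\mu P_-+\nu P_+\approx|U|^2$ and
$|B|\lesssim|U|^2$. Integrate over $\rho_0\leqslant\rho\leqslant R-Ct$. The outgoing
flux through $\rho=\rho_0$ is $P_--DP_+\geqslant0$, and the one through $\rho=R-Ct$
is non-negative for large $C$. Applying Gronwall's lemma and letting $R\to\infty$, we
see that $E(t)$ is bounded on $[0,T]$. Hence $U\in L^2$. It follows that for any
multiplier the flux through $\rho=R$ tends to zero along a sequence $R\to\infty$, so
below there are no boundary terms at infinity.

\step{2}{The exterior}
Add $C\cdot(1,D,0)$ to the multiplier of Lemma \ref{pos_lemma}, which does not change
$B$. Since $y(\rho_M)>0$, there is $c>0$ such that $y+CD\geqslant c$ on
$[\rho_M,\infty)$ for all large $C$. Fix $C$ so large that also
$c(f+C)\geqslant1+(rq)^2$. The new densities then satisfy $P_-\approx a^2+r^{-2}u^2$ and
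$P_+\approx b^2+r^{-2}u^2$. Integrating \eqref{div_iden} over
$[0,t]\times[\rho_M,\infty)$ for $t\leqslant T$ gives:
\begin{equation}
	\sup_{0\leqslant t\leqslant T}\int_{\rho_M}^\infty|U|^2d\rho
	+\int_0^T(a^2+u^2)\big|_{\rho=\rho_M}dt+\iint_{\rho\geqslant\rho_M}B
	\ \lesssim \ \cE \ , \label{ext_est}
\end{equation}
where $B$ obeys \eqref{pos_est}. This bounds the last term on the left of
\eqref{away_est}, and the part of the $LE$ norm where $r\geqslant r_M$ and
$x\leqslant-\frac12$. It also bounds $\iint_{x\geqslant1/2}r^{-3}u^2$.

The first two terms in \eqref{ext_est} control the boundary terms of every
multiplier on $[\rho_M,\infty)$. So from now on we have, for any such multiplier:
\begin{equation}
	\Big|\iint_{\rho\geqslant\rho_M}B\,\Big| \ \lesssim \
	\cE\cdot\sup\big(|f|+|y|+r|q|\big) \ . \label{any_mult}
\end{equation}

\step{3}{Dyadic bounds at infinity}
For $R\geqslant1$ let $f'=R^{-1}\one_{\frac12\leqslant x\leqslant R}$ with
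$f(\rho_M)=0$, and let $y=-Df$, $q=0$. Then $|f|\lesssim1$ and:
\[
	B \ = \ f'(a^2+D^2b^2)-2(fV)'u^2 \ , \qquad\qquad
	|(fV)'|+r^{-2}f' \ \lesssim \ r^{-3}\one_{x\geqslant\frac12} \ .
\]
By \eqref{any_mult} and Step 2 we get
$R^{-1}\iint_{1/2\leqslant x\leqslant R}|U|^2\lesssim\cE$. This is the $LE$ bound in
$x\geqslant\frac12$, where $x\approx r$.

\step{4}{The interior}
On $[\rho_0,\rho_M]$ take $f=y=e^{N\rho}$ and $q=0$, so that:
\[
	e^{-N\rho}B \ = \ Na^2+(D'-ND)b^2+\big[Nr^{-2}(1-D)+\big(r^{-2}(1-D)\big)'\big]u^2 \ .
\]
We have $D<0$ on $[\rho_0,\rho_M)$ and $D'(\rho_M)>0$, so $B\gtrsim|U|^2$ for a large
fixed $N$. The outgoing flux through $\rho_0$ is non-negative as in Step 1. The
incoming flux through $\rho_M$ is $P_-\lesssim a^2+u^2$, which is controlled by
\eqref{ext_est}. Integrating \eqref{div_iden} gives the parts of \eqref{away_est}
that lie in $r\leqslant r_M$.
\end{proof}

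\section{Local Energy Decay for a Single Mode Part II: The Logarithmic
Estimate}\label{trap_sect}

We now regard $V$ and $w$ as functions of $x\in\R$. The main step is the following
fixed frequency bound, which is proved in Section \ref{ode_sect}.

\begin{lemma}[ODE estimate at the top of the barrier]\label{ode_lemma}
Let $\lambda\geqslant1$, $\omega\in\R$ and $0\leqslant\sigma\in L^2(\R)$. Suppose that
the complex valued functions $\varphi,\psi\in H^1(\R)$ are supported in $[-1,1]$ and satisfy:
\begin{equation}
	|\partial_x\varphi-\lambda\psi| \ \leqslant \ \sigma \ , \qquad\qquad
	|\partial_x\psi+\lambda(\omega^2-V)\varphi| \ \leqslant \ (1+|\omega|)\sigma \ . \label{ode}
\end{equation}
Then $\lp{w^{-1}\varphi}{L^2(\R)}\lesssim\lp{w\sigma}{L^2(\R)}$.
\end{lemma}

\begin{proof}[Proof that Lemma \ref{ode_lemma} implies Proposition \ref{near_prop}]
Denote the right side of \eqref{near_est} by $\cE_1$. The energy bound in
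\eqref{away_est} disposes of time intervals of bounded length, so we assume
$T\geqslant4$. Fix a smooth cutoff $0\leqslant\chi(x)\leqslant1$, supported in $|x|<1$
and equal to $1$ on $|x|\leqslant\frac12$.

\step{1}{Static form of the equations}
On $|x|\leqslant1$ introduce $s=t-\int_0^x\beta\,dx$. Then $|s-t|\leqslant1$ and
$ds\,dx\approx dt\,d\rho$. In the coordinates $(s,x)$ we have
$L=\partial_s+\partial_x$ and $D\bL=\partial_s-\partial_x$. Set:
\[
	p \ = \ \tfrac12(a+Db) \ , \qquad n \ = \ \tfrac12(a-Db) \ , \qquad
	\Psi \ = \ (p,\,n,\,V^{\frac12}u) \ ,
\]
so that $|\Psi|\approx|U|$. Since $L(Db)=D(L+D')b$, the system \eqref{system} implies:
\[
	\partial_s\Psi \ = \ \cA\Psi+O(|G|) \ , \qquad\qquad
	\cA \ = \ \begin{pmatrix}0&\partial_x&-\lambda V^{\frac12}\\
	\partial_x&0&0\\ \lambda V^{\frac12}&0&0\end{pmatrix} \ .
\]
As $V$ is bounded on $\R$, the operator $\cA$ is skew-adjoint on $L^2(\R)^3$. By the
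energy bound and the pigeonhole principle there are $s_1\in[1,2]$ and
$s_2\in[T-2,T-1]$ with $\int_{-1}^1|\Psi(s_i,x)|^2dx\lesssim\cE$.

\step{2}{Extension to all times by damping}
Let $\tilde\Psi=\Psi$ on $[s_1,s_2]\times[-1,1]$. For the remaining times define
$\tilde\Psi$ by solving:
\[
	\partial_s\tilde\Psi \ = \ (\cA-w^{-2})\tilde\Psi \quad\hbox{for } s>s_2 \ , \qquad\qquad
	\partial_s\tilde\Psi \ = \ (\cA+w^{-2})\tilde\Psi \quad\hbox{for } s<s_1 \ ,
\]
in $L^2(\R)^3$, with data $\one_{|x|\leqslant1}\Psi(s_i)$ at $s=s_i$. These are bounded
perturbations of a unitary evolution, and their energy identities give:
\begin{equation}
	2\int_{\R\setminus[s_1,s_2]}\int_\R w^{-2}|\tilde\Psi|^2dx\,ds \ \leqslant \
	\sum_{i=1,2}\int_{-1}^1|\Psi(s_i,x)|^2dx \ \lesssim \ \cE \ . \label{damped}
\end{equation}
Put $\Phi=\chi\tilde\Psi$. It is continuous in $s$ with values in $L^2(\R)^3$, and it
lies in $L^2(\R^2)$ because $w$ is bounded. Therefore $\partial_s\Phi=\cA\Phi+K$ on all
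of $\R^2$, where:
\[
	|K| \ \lesssim \ \one_{s\in[s_1,s_2]}\,\chi|G|
	+\one_{s\notin[s_1,s_2]}\,w^{-2}|\tilde\Psi|+|\partial_x\chi||\tilde\Psi| \ .
\]
On the support of $\partial_x\chi$ we have $|x|\geqslant\frac12$ and $w\approx1$. So
\eqref{away_est} and \eqref{damped} show that $\lp{wK}{L^2(\R^2)}^2\lesssim\cE_1$.

\step{3}{The estimate for $p$}
Take the Fourier transform in $s$, and write the dual variable as $\lambda\omega$. For
almost every $\omega$ we have, as distributions in $x$:
\[
	i\lambda\omega\hat\Phi_1 \ = \ \partial_x\hat\Phi_2-\lambda V^{\frac12}\hat\Phi_3+\hat K_1 \ , \qquad
	i\lambda\omega\hat\Phi_2 \ = \ \partial_x\hat\Phi_1+\hat K_2 \ , \qquad
	i\lambda\omega\hat\Phi_3 \ = \ \lambda V^{\frac12}\hat\Phi_1+\hat K_3 \ .
\]
Hence $\varphi=\hat\Phi_1$ and $\psi=i\omega\hat\Phi_2$ belong to $H^1$ and solve:
\[
	\partial_x\varphi-\lambda\psi \ = \ -\hat K_2 \ , \qquad\qquad
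	\partial_x\psi+\lambda(\omega^2-V)\varphi \ = \ V^{\frac12}\hat K_3-i\omega\hat K_1 \ .
\]
This is \eqref{ode} with $\sigma=C|\hat K|$. Lemma \ref{ode_lemma} and Plancherel's
theorem give $\lp{w^{-1}\Phi_1}{L^2(\R^2)}^2\lesssim\cE_1$. Points of the slab with
$|x|\leqslant1$ and $s\notin[s_1,s_2]$ have $t\leqslant3$ or $t\geqslant T-3$, and there
the energy bound applies. We conclude that:
\begin{equation}
	\lp{\chi w^{-1}p}{L^2}^2 \ \lesssim \ \cE_1 \ . \label{p_est}
\end{equation}

\step{4}{The other two components}
The bound for $n$ is part of \eqref{away_est}. For $u$ we use the multiplier $f=y=0$,
$q=\chi^2w^{-2}$. Since $Dab=p^2-n^2$, its bulk term satisfies:
\[
	DB \ = \ 2q(Vu^2+n^2-p^2)+2\lambda^{-1}(\partial_xq)\,un \ , \qquad\qquad
	\lambda^{-1}|\partial_xq| \ \leqslant \ 2q+C\one_{\frac12\leqslant|x|\leqslant1} \ .
\]
By Young's inequality:
\[
	qu^2 \ \lesssim \ DB+C\big(qp^2+\one_{|x|\leqslant1}n^2
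	+\one_{\frac12\leqslant|x|\leqslant1}|U|^2\big) \ .
\]
Divide by $D$, which is comparable to $1$ on $|x|\leqslant1$, and integrate. By
\eqref{any_mult}, \eqref{p_est} and \eqref{away_est} we get $\iint qu^2\lesssim\cE_1$.
This completes the proof of \eqref{near_est}.
\end{proof}

\section{A Monotonicity Formula. Proof of the ODE Estimate}\label{ode_sect}

The proof reflects the fact that a null geodesic spends a bounded time in each
dyadic shell around the trapped set. We use only that $V$ is smooth, and that
$-x\partial_xV\approx x^2$ on $[-1,1]$ by \eqref{V_facts}.

\begin{proof}[Proof of Lemma \ref{ode_lemma}]
Introduce the notation:
\[
	\kappa \ = \ \omega^2-V \ , \qquad \delta \ = \ \big(|\kappa(0)|+\lambda^{-1}\big)^{\frac12} \ , \qquad
	m \ = \ |x|+\delta \ , \qquad Z \ = \ |\varphi|+m^{-1}|\psi| \ , \qquad
	N \ = \ \int\sigma Z\,dx \ .
\]
We will show that:
\begin{equation}
	\int_{|x|\leqslant\delta}Z^2dx+\sup_{R\geqslant\delta}\int_{R\leqslant|x|\leqslant2R}Z^2dx
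	\ \lesssim \ N \ . \label{dyadic_est}
\end{equation}
This is enough. Indeed $\delta\geqslant\lambda^{-1}$, so on the set where
$\max(\delta,2^{-j-1})\leqslant|x|\leqslant2^{-j}$ we have $w\geqslant1+j\ln2$. Summing
over $j\geqslant0$ gives:
\[
	\lp{w^{-1}Z}{L^2}^2 \ \lesssim \ N\sum_{j\geqslant0}(1+j)^{-2} \ \lesssim \
	\lp{w\sigma}{L^2}\lp{w^{-1}Z}{L^2} \ ,
\]
and $|\varphi|\leqslant Z$.

\step{1}{Three identities}
We have $1+|\omega|\lesssim1+\delta$ and $\lambda^{-1}\leqslant\min(\delta,\delta^2)$.
Hence on $[-1,1]$:
\[
	|\kappa| \ \lesssim \ m^2 \ , \qquad (1+|\omega|)|x| \ \lesssim \ m \ , \qquad
	\lambda^{-1}(1+|\omega|+m) \ \lesssim \ m^2 \ .
\]
With these bounds for the source terms, \eqref{ode} yields:
\begin{align}
	\partial_x\big[x(|\psi|^2+\kappa|\varphi|^2)\big] \ &= \
	|\psi|^2+(\kappa-x\partial_xV)|\varphi|^2+O(m^2\sigma Z) \ , \label{id1}\\
	\lambda^{-1}\partial_x\re(\bar\varphi\psi) \ &= \
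	|\psi|^2-\kappa|\varphi|^2+O(m^2\sigma Z) \ , \label{id2}\\
	\lambda^{-1}\partial_x(x|\varphi|^2) \ &= \
	\lambda^{-1}|\varphi|^2+2x\re(\bar\varphi\psi)+O(m^2\sigma Z) \ . \label{id3}
\end{align}

\step{2}{Monotonicity}
Define:
\[
	e \ = \ |\psi|^2-\tfrac12x\partial_xV\,|\varphi|^2 \ \approx \ |\psi|^2+x^2|\varphi|^2 \ , \qquad\qquad
	M(R) \ = \ \int_{-R}^Re\,dx \ .
\]
The sum of \eqref{id1} and \eqref{id2} is the virial identity:
\[
	\partial_x\Theta \ = \ 2e+O(m^2\sigma Z) \ , \qquad\qquad
	\Theta \ = \ x(|\psi|^2+\kappa|\varphi|^2)+\lambda^{-1}\re(\bar\varphi\psi) \ .
\]
The point is that $\Theta$ is close to $xe$ when $\delta\ll|x|\ll1$. By Taylor's
formula $\kappa=-\frac12x\partial_xV+O(\delta^2+|x|^3)$ on $[-1,1]$. Moreover
$|\varphi|^2\lesssim x^{-2}e$ and
$\lambda^{-1}|\varphi\psi|\lesssim\delta^2|x|^{-1}e$. Therefore, for $R>0$:
\[
	\pm\Theta(\pm R) \ \leqslant \ R\big(1+\epsilon(R)\big)e(\pm R) \ , \qquad\qquad
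	\epsilon(R) \ = \ C(R+\delta^2R^{-2})\one_{R\leqslant1} \ ,
\]
where both sides vanish if $R>1$. Integrating the virial identity over $[-R,R]$ gives:
\[
	2M \ \leqslant \ R(1+\epsilon)\frac{dM}{dR}+\Sigma \ , \qquad\qquad
	\Sigma(R) \ = \ C\int_{-R}^Rm^2\sigma Z\,dx \ .
\]
Since $1-\epsilon\leqslant(1+\epsilon)^{-1}\leqslant1$, we obtain:
\[
	\frac{d}{dR}\Big(\frac{M}{R^2}\Big) \ \geqslant \
	-\frac{2\epsilon}{R}\cdot\frac{M}{R^2}-\frac{\Sigma}{R^3} \ .
\]
Now $\int_\delta^\infty\epsilon R^{-1}dR\lesssim1$, and
$\int_\delta^\infty\Sigma R^{-3}dR\lesssim N$ by Fubini's theorem. Also $R^{-2}M\to0$ as
$R\to\infty$. Gronwall's lemma, applied from infinity inwards, gives:
\begin{equation}
	M(R) \ \lesssim \ R^2N \qquad\hbox{for all } R\geqslant\delta \ . \label{M_est}
\end{equation}
This proves all of \eqref{dyadic_est} except for the bound on $\varphi$ in
$|x|\leqslant\delta$.

\step{3}{The central interval}
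Let $0\leqslant\zeta\leqslant1$ be equal to $1$ on $|x|\leqslant\delta$ and to $0$ on
$|x|\geqslant2\delta$, with $|\partial_x\zeta|\leqslant\delta^{-1}$. Multiply
\eqref{id2} and \eqref{id3} by $\zeta$ and integrate by parts. We have
$|\kappa-\kappa(0)||\varphi|^2+|x\varphi\psi|\lesssim e$. The terms containing
$\partial_x\zeta$ are supported in $\delta\leqslant|x|\leqslant2\delta$, where they are
$O(\lambda^{-1}\delta^{-2}e)=O(e)$. The two identities thus give, respectively:
\[
	|\kappa(0)|\int\zeta|\varphi|^2dx \ \lesssim \ M(2\delta)+\delta^2N \ , \qquad\qquad
	\lambda^{-1}\int\zeta|\varphi|^2dx \ \lesssim \ M(2\delta)+\delta^2N \ .
\]
Add these, divide by $\delta^2$, and use \eqref{M_est}. The result is
$\int_{|x|\leqslant\delta}|\varphi|^2dx\lesssim N$, which completes the proof of
\eqref{dyadic_est}.
\end{proof}

\begin{remark}
The argument has room to spare. For $\frac12<\gamma\leqslant1$ the weight $w^\gamma$
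is still bounded and satisfies $|\partial_xw^\gamma|\leqslant\lambda$, and
$\sum_j(1+j)^{-2\gamma}$ converges. So the same proof gives \eqref{main_est} with
$w_{ln}^\gamma$ in place of $w_{ln}$, with a constant depending on $\gamma$.
\end{remark}

\end{document}
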